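# Analytic volume-preserving and symplectic orbit equivalence of Borel flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slutsky proved that free non-tame Borel $\mathbb R^d$-flows are classified up to Lebesgue orbit equivalence by the number of their ergodic invariant probability measures. We show that for $d\ge2$ the equivalence can be chosen to be, on every orbit, a real-analytic diffeomorphism with Jacobian 1. For even $d$ it can be chosen to be a real-analytic symplectomorphism on every orbit.

## 1. Introduction

A *flow* is a free Borel action $(x,v)\mapsto x+v$ of $\mathbb R^d$ on a standard Borel space $X$. Each orbit is an affine copy of $\mathbb R^d$. A flow is *tame* ("smooth" in [S1]) if some Borel set meets each orbit exactly once. We write $\mathcal E(X)$ for the set of ergodic invariant probability measures. An *orbit equivalence* is a Borel bijection taking orbits onto orbits. It is a *Lebesgue orbit equivalence* (LOE) if it preserves Lebesgue measure on each orbit.

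### Previous results

- Slutsky [S1] proved that non-tame $\mathbb R^d$-flows $X,Y$ are LOE if and only if $|\mathcal E(X)|=|\mathcal E(Y)|$. His maps are piecewise translations and need not be continuous on orbits.
- Slutsky [S3] proved that for $d\ge 2$ any two non-tame flows are orbit equivalent by a map that is a $C^\infty$ diffeomorphism on each orbit. This improved [S2] and answered a question of Miller and Rosendal [MR]. In general these maps do not preserve volume.
- Rudolph [R] proved that for $d\ge2$ any two free ergodic probability-preserving flows are orbit equivalent, after discarding null sets, by a measure-preserving map that is $C^\infty$ on orbits. See also Feldman [F].

### New results

**Theorem A.** *Let $d\ge2$ and let $X,Y$ be non-tame free Borel $\mathbb R^d$-flows. The following are equivalent.*

1. *$|\mathcal E(X)|=|\mathcal E(Y)|$.*
2. *There is an orbit equivalence $X\to Y$ whose restriction to every orbit is a real-analytic diffeomorphism with Jacobian identically 1.*

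*If $d$ is even, they are also equivalent to:*

3. *There is an orbit equivalence $X\to Y$ whose restriction to every orbit is a real-analytic diffeomorphism preserving the standard symplectic form.*

In the volume-preserving case the correspondence between orbits can be prescribed.

**Theorem B.** *Let $d\ge2$ and let $\phi:X\to Y$ be any LOE between free Borel $\mathbb R^d$-flows. There is an orbit equivalence $\psi$ as in Theorem A(2) with $\psi(O)=\phi(O)$ for every orbit $O$.*

We also strengthen the theorems of [R] and [S3].

**Corollary C.** *For $d\ge2$, any two free ergodic probability-preserving $\mathbb R^d$-flows admit a measure-preserving orbit equivalence between invariant conull sets that is as in Theorem A(2). For even $d$ it can be taken as in A(3).*

**Corollary D.** *For $d\ge 2$, any two non-tame free Borel $\mathbb R^d$-flows are orbit equivalent by a map that is a real-analytic diffeomorphism on every orbit.*

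To my knowledge, (1)⇒(2) is new even with "volume-preserving homeomorphism" in place of "analytic diffeomorphism", and the analytic and symplectic conclusions are new even in Rudolph's setting. The hypothesis $d\ge2$ is necessary, since for $d=1$ a map as in (2) is a conjugacy. We do not claim a symplectic version of Theorem B for $d\geq 4$.

### Method

Section 3 deforms any flow into one whose orbits carry nested dyadic grids. Section 4 unrolls these grids into strips and identifies two strip models by an explicit area-preserving map. Section 5 reduces the symplectic problem to the planar one. Section 6 passes from $C^\infty$ to analytic maps.

Several ideas are borrowed. Building a flow as a limit of coherent charts follows [R, S3, S4], and Proposition 3.1 is related to the bi-Lipschitz integer grid theorem of [S4]. Its proof uses the shifting trick of Boykin and Jackson [BJ] and the monotonicity behind McCann's displacement interpolation [Mc]. Lemma 4.2 composes two Knothe–Rosenblatt rearrangements. Lemma 5.4 adapts Bartoszyński's decomposition of a null set into two small sets [B]. Lemma 6.1 adapts Whitney's approximation argument [W].

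## 2. Preliminaries

Throughout, $d\ge2$ and $\omega$ is one of the forms
$$\mathrm dx_1\wedge\dots\wedge \mathrm dx_d,\qquad \mathrm dx_1\wedge \mathrm dx_2+\dots+\mathrm dx_{d-1}\wedge \mathrm dx_d\quad(d\text{ even}).$$
Its degree is $\kappa\ge2$. In both cases $v\mapsto\iota_v\omega$ is an isomorphism from vectors to $(\kappa-1)$-covectors. We write $B(r)$ for the closed ball of radius $r$ about $0$. Boxes and cubes are parallel to the axes, and $Q_n=(0,2^n)^d$.

A map on a flow is *smooth* (*analytic*) if it is Borel and is $C^\infty$ (real-analytic) on each orbit. An *$\omega$-equivalence* is an orbit equivalence that is an $\omega$-preserving $C^\infty$ diffeomorphism on each orbit. We write $X\simeq Y$ if one exists.

For $x,y$ in one orbit, $y-x\in\mathbb R^d$ is a Borel function of $(x,y)$. Borelness is preserved by derivatives and integrals along orbits, and by sums over Borel sets meeting each orbit countably. Time-one maps of bounded smooth time-dependent vector fields are Borel, being limits of Euler polygons. We use these facts without comment.

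We use the following published results.

**(F1)** Non-tame flows $X,Y$ are LOE if and only if $|\mathcal E(X)|=|\mathcal E(Y)|$. Every LOE carries $\mathcal E(X)$ bijectively onto $\mathcal E(Y)$ [S1, Theorems 9.1 and 4.5].

**(F2)** For each $r>0$ a flow has an *$r$-net*: a Borel set $C$ with $C+B(r)=X$ whose distinct points in a common orbit are more than $r$ apart ([K] and [S1, Theorem 2.4]).

**(F3)** Let $E$ be a countable Borel equivalence relation on $N$, and let $A\subseteq N$ be a Borel set meeting every class. An $E|A$-invariant probability measure extends to a $\sigma$-finite $E$-invariant measure. If $E|A$ has no invariant probability measure, there is a Borel bijection $A\to N$ with graph contained in $E$. See [DJK, §§2–3] and Nadkarni's theorem [BK, Theorem 4.3.1].

**(F4)** A flow with an invariant probability measure has an ergodic one. Each ergodic one is the only invariant probability measure on some invariant conull Borel set [V].

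We also need two standard facts of differential topology.

**Lemma 2.1.** *Let $U\subset\mathbb R^d$ be an open box and $K\subset U$ a finite disjoint union of compact cubes. Let $g$ be a smooth embedding of a neighbourhood of $K$ into $U$ with Jacobian 1. Then $g$ agrees near $K$ with a compactly supported diffeomorphism of $U$ with Jacobian 1.*

*Proof.* By the disc theorem [P], $g$ agrees near $K$ with a compactly supported diffeomorphism $G$ of $U$. The form $G^*\mathrm{vol}-\mathrm{vol}$ has integral zero and compact support in the connected set $U\setminus K$. So it has a primitive compactly supported there. Moser's argument [Mo] gives a diffeomorphism $h$, compactly supported in $U\setminus K$, with $h^*G^*\mathrm{vol}=\mathrm{vol}$. Take $G\circ h$. ∎

**Lemma 2.2.** *Let $d$ be even, $K\subset(0,l)^d$ a compact cube, and $\pi$ a permutation of $\{0,\dots,b-1\}^d$. There is a compactly supported symplectomorphism $g_\pi$ of $(0,bl)^d$ with $g_\pi(q+li)=q+l\pi(i)$ for all $q\in K$ and all $i$.*

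*Proof.* It suffices to transpose two adjacent cubes by a map supported in the interior of their union. This interior is $R\times U$, where $R$ is a rectangle in a symplectic coordinate plane and $U$ is a cube in the other coordinates.

By Lemma 2.1, a compactly supported area-preserving diffeomorphism of $R$ exchanges the projections of the two copies of $K$ by translations. By the theorems of Smale [Sm] and Moser, it is the time-one map of a compactly supported Hamiltonian $H_t$. Choose $\chi\in C_c^\infty(U)$ equal to 1 near the common projection of the two copies of $K$ to $U$. The Hamiltonian $H_t(x)\chi(y)$ gives the transposition. ∎

## 3. Dyadic structures

Let $\Sigma=\varprojlim_{n\ge0}\mathbb R/2^n\mathbb Z$. This compact group contains the 2-adic integers $\mathbb Z_2$, and it contains $\mathbb R$ as a dense subgroup. Each element is uniquely of the form $q+\sum_{j\ge0}2^ji_j$ with $q\in[0,1)$ and $i_j\in\{0,1\}$. It lies in $\mathbb R$ exactly when its digits are eventually constant.

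Put $\Sigma_*=\Sigma\setminus\mathbb R$. Translation makes $\Sigma_*^d$ a flow whose only invariant probability measure is Haar measure.

A *dyadic structure* on a flow $X$ is an equivariant Borel map $\theta:X\to\Sigma_*^d$. Given one, put $Z_n=\{x:\theta(x)\equiv0\bmod 2^n\}$. We call $Z=Z_0$ the *lattice*, and the sets $z+[0,2^n)^d$ with $z\in Z_n$ the *$n$-cells*. Each coordinate of $\theta(x)$ has infinitely many digits 0 and infinitely many digits 1. Hence the distance from $x$ to the boundary of its $n$-cell tends to infinity.

**Proposition 3.1.** *Every flow is $\omega$-equivalent to a flow with a dyadic structure.*

*Proof.* For $n\ge1$ put $\varepsilon_n=10^{-n^2}$ and choose $r_n$ with
$$\varepsilon_nr_n\ge2^{n+1}\sqrt d,\qquad \varepsilon_{n+1}r_{n+1}\ge6r_n .$$

**Step 1: nets.** Take $r_n$-nets $C_n$ and a finite $\frac1{10}$-dense subset of $B(1)$. By the pigeonhole principle, for each $x$ some $u$ in this finite set satisfies
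$$\liminf_n \operatorname{dist}(x,C_n+r_nu)/r_n\le\tfrac1{10}.$$
This condition on $x$ is Borel and orbit invariant. On each orbit, translate every $C_n$ by $r_nu$ for the first such $u$. We may thus assume
$$\liminf_n \operatorname{dist}(x,C_n)/r_n\le\tfrac1{10}\quad\text{for all }x.\tag{3.1}$$

For $a\in C_n$, with $n$ understood, let $a+V_a$ be the closed Voronoi cell of $a$ in its orbit. The set $V_a$ is convex and $B(r_n/2)\subseteq V_a\subseteq B(r_n)$. Define the *core*
$$K_a=a+(1-4\varepsilon_n)V_a\ \supseteq\ a+B(0.3\,r_n).$$

**Step 2: moving the cores.** Fix $n$ and put $t=5\varepsilon_{n+1}<\varepsilon_n$. For $a\in C_n$ choose, in a Borel way, a nearest point $c(a)\in C_{n+1}$. Let
$$v_a=t(c(a)-a)+w_a,$$
where $w_a\in[0,2^n)^d$ is determined by the condition
$$m_a:=a+v_a-c(a)\in2^n\mathbb Z^d.\tag{3.2}$$
Then $w_a\in\varepsilon_nV_a$ and $|v_a|\le6\varepsilon_{n+1}r_{n+1}$. Writing $c=c(a)$, we have $a-c\in V_c$ and $B(3r_n)\subseteq\varepsilon_{n+1}V_c$. Therefore
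$$K_a+v_a+B(r_n)\subseteq c+(1-t)V_c+B(3r_n)\subseteq K_c.\tag{3.3}$$

We claim that for each $s\in[0,1]$ the sets
$$D_a(s)=a+sv_a+(1-2\varepsilon_n)V_a,\qquad a\in C_n,$$
are pairwise disjoint. Note that $D_a(s)\subseteq a+st(c(a)-a)+(1-\varepsilon_n)V_a$. Let $a\ne b$ lie in one orbit, $p\in D_a(s)$ and $q\in D_b(s)$. For some $v\in V_a$ and $v'\in V_b$,
$$q-p=(1-st)(b-a)+st\,(c(b)-c(a))+(1-\varepsilon_n)(v'-v).$$
The definition of Voronoi cells gives $\langle v'-v,b-a\rangle\ge-|b-a|^2$. Adding the inequalities $|a-c(a)|^2\le|a-c(b)|^2$ and $|b-c(b)|^2\le|b-c(a)|^2$ gives $\langle c(b)-c(a),b-a\rangle\ge0$. Thus
$$\langle q-p,b-a\rangle\ge(\varepsilon_n-st)|b-a|^2>0,$$
which proves the claim.

**Step 3: realizing the motion.** Let $\chi_a$ be the convolution of the indicator of $(1-3\varepsilon_n)V_a$ with a fixed mollifier, rescaled to have support in $B(\varepsilon_nr_n/4)$. It equals 1 near $(1-4\varepsilon_n)V_a$, is supported in $(1-2\varepsilon_n)V_a$, and has gradient $O(1/(\varepsilon_nr_n))$. Implied constants depend only on $d$.

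The $(\kappa-2)$-form $H_a(p)=\frac1{\kappa-1}\iota_p\iota_{v_a}\omega$ on $\mathbb R^d$ satisfies $\mathrm dH_a=\iota_{v_a}\omega$. Define a vector field $\eta_a$ by $\iota_{\eta_a}\omega=\mathrm d(\chi_aH_a)$. It preserves $\omega$, equals $v_a$ on $(1-4\varepsilon_n)V_a$, and has size $O(|v_a|/\varepsilon_n)$.

On each orbit consider the time-dependent field
$$\xi_s(x)=\sum_{a}\eta_a(x-a-sv_a),$$
where $a$ runs over the points of $C_n$ in that orbit. The sum is locally finite, and its terms have disjoint supports by Step 2. So the field is bounded. Its time-one map $\sigma_n$ is an $\omega$-equivalence of $X$ preserving every orbit, and
$$\sigma_n(x)=x+v_a\quad(x\in K_a),\qquad \sup_x|\sigma_n(x)-x|=O(r_{n+1}\varepsilon_{n+1}/\varepsilon_n).$$
Put $h_1=\mathrm{id}$ and $h_{n+1}=\sigma_n\circ h_n$. Since $\varepsilon_{n+1}/\varepsilon_n\to0$ and $r_n/r_{n+1}\to0$,
$$\sup_x|h_n(x)-x|=o(r_n).\tag{3.4}$$

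**Step 4: the limit flow.** For $a\in C_n$ put $P_a=h_n^{-1}(K_a)$. For fixed $n$ these sets are disjoint, and $P_a\subseteq P_{c(a)}$ by (3.3). By (3.1) and (3.4), each compact subset of an orbit lies in some $P_a$.

Thus, for all large $n$, a point $x$ lies in $P_{a_n(x)}$ for a unique $a_n(x)\in C_n$. These sets increase, and their interiors cover the orbit of $x$. Put $F_n(x)=h_n(x)-a_n(x)$. Then $F_{n+1}=F_n+m_a$ on $P_a$. Hence for $x,y$ in one orbit the sequence in
$$\rho(x,y)=\lim_n\,(F_n(y)-F_n(x))$$
is eventually constant, and $\rho$ is a Borel cocycle.

On $P_{a_n(x)}$ we have $\rho(x,\cdot)=h_n(\cdot)-h_n(x)$. So $\rho(x,\cdot)$ is an injective $\omega$-preserving local diffeomorphism from the orbit to $\mathbb R^d$. By (3.3) its image contains $B(r_n)$ for all large $n$, so it is onto.

Let $x\oplus v$ be the unique $y$ with $\rho(x,y)=v$. This defines a flow, and the identity is an $\omega$-equivalence from the old flow to the new one.

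**Step 5: the dyadic structure.** By (3.2), $F_n(x)$ converges in $\Sigma^d$. Its limit satisfies $\theta(x\oplus v)=\theta(x)+v$. Fix $\zeta\in\Sigma_*$. For each $j$, add $\zeta$ to the coordinate $\theta_j$ on the invariant Borel set $\{x:\theta_j(x)\in\mathbb R\}$. The result is a dyadic structure. ∎

## 4. Volume-preserving equivalence

In this section $\omega$ is the volume form. For an aperiodic Borel automorphism $T$ of $Z$, let $S_T\supseteq Z$ be its suspension $\mathbb R$-flow, in which $z+1=Tz$. We regard the strips $O\times(0,1)^{d-1}$, for $O$ an orbit of $S_T$, as the "orbits" of $S_T\times(0,1)^{d-1}$. The notion of $\omega$-equivalence applies to such spaces as well.

**Lemma 4.1.** *Let $X$ have a dyadic structure with lattice $Z$. There is a Borel automorphism $T$ of $Z$ with the same orbits as $\mathbb Z^d$, and an $\omega$-equivalence $X\to S_T\times(0,1)^{d-1}$ taking the orbit of each $z\in Z$ to the strip over the orbit of $z$.*

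*Proof.* For $i\in\{0,1\}^d$ let $[i]\in\{0,\dots,2^d-1\}$ be the number with binary digits $i$. For $z\in Z$ write $\theta(z)=\sum_j2^ji_j(z)$ with $i_j(z)\in\{0,1\}^d$. The map
$$z\mapsto\sum_j2^{dj}[i_j(z)]\in\mathbb Z_2\setminus\mathbb Z$$
sends the lattice points of an orbit bijectively onto a coset of $\mathbb Z$. Let $T$ correspond to adding 1. The lattice points of the $n$-cell with corner $z$ are then $z,Tz,\dots,T^{2^{dn}-1}z$.

Let $R_n=(0,2^{dn})\times(0,1)^{d-1}$. We choose diffeomorphisms $f_n:Q_n\to R_n$ with Jacobian 1, and compact cubes $K_n\subset Q_n$, such that:

- $K_n$ and $f_n(K_n)$ contain all points of $Q_n$ and $R_n$, respectively, at distance at least $2^{-n-2}$ from the boundary;
- $K_n+2^ni\subseteq K_{n+1}$ for $i\in\{0,1\}^d$;
- $f_{n+1}(q+2^ni)=f_n(q)+2^{dn}[i]e_1$ for $q\in K_n$.

Start with $f_0=\mathrm{id}$. Given $f_n$, take $K_n$ large enough. Then obtain $f_{n+1}$ from Lemma 2.1, identifying $R_{n+1}$ with $Q_{n+1}$ by a linear map of determinant 1.

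Write $f_n=(f_n',f_n'')$, where $f'_n$ is the first coordinate. Define
$$F(z+q)=(z+f_n'(q),\,f_n''(q)),\qquad z\in Z_n,\ q\in K_n,$$
where the addition on the right is in $S_T$. These formulas are compatible, because $z+2^ni=T^{2^{dn}[i]}z$ in $X$ for $z\in Z_{n+1}$. Along the increasing sequence of cells containing a given point, the interiors of the domains exhaust its orbit and the images exhaust the strip. So $F$ is the required map. ∎

**Lemma 4.2.** *Let $T,T'$ be aperiodic Borel automorphisms of $Z$ with the same orbits. There is an $\omega$-equivalence $S_T\times(0,1)^{d-1}\to S_{T'}\times(0,1)^{d-1}$ matching the strips that correspond to the same orbit in $Z$.*

*Proof.* It suffices to treat $d=2$ and take the product with an identity map. Put $m(z,T^jz)=2^{-|j|}/3$. On each orbit, $m$ is a strictly positive matrix whose row and column sums are 1. Fix $b\in C_c^\infty(\mathbb R)$ with $b\ge0$ and $\sum_{j\in\mathbb Z}b(t-j)=1$. Then $\int b=1$.

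Let $M\subseteq S_T\times S_{T'}$ be the Borel set of pairs $(x,y)$ lying over the same orbit in $Z$. It is a union of planes, one for each orbit. On $M$ define
$$\varrho(x,y)=\sum_{z,w}m(z,w)\,b(x-z)\,b(y-w).$$
Here $z,w$ range over that orbit, $x-z$ is computed in $S_T$, and $y-w$ in $S_{T'}$. The function $\varrho$ is smooth and strictly positive. Its integral over every horizontal line and every vertical line is 1. Put
$$p(x,y)=\int_{-\infty}^y\varrho(x,y')\,\mathrm dy',\qquad q(x,y)=\int_x^{\infty}\varrho(x',y)\,\mathrm dx'.$$
For fixed $y_0$, the function $p(\cdot,y_0)$ is a locally finite linear combination of translates of $b$. Since $p(x,y)=p(x,y_0)+\int_{y_0}^y\varrho(x,y')\,\mathrm dy'$, the function $p$ is smooth. The same holds for $q$.

Consequently the Borel bijections
$$(x,y)\mapsto(x,p)\in S_T\times(0,1),\qquad (x,y)\mapsto(y,q)\in S_{T'}\times(0,1)$$
map each plane diffeomorphically onto a strip. Moreover
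$$\mathrm dx\wedge \mathrm dp=\varrho\,\mathrm dx\wedge \mathrm dy=\mathrm dy\wedge \mathrm dq .$$
Compose the second map with the inverse of the first. ∎

**Lemma 4.3.** *Let $X,Y$ have dyadic structures with lattices $Z,W$, and let $\phi:X\to Y$ be an LOE. There is a Borel bijection $\alpha:Z\to W$ with $\alpha(z)$ in the orbit of $\phi(z)$ for all $z$.*

*Proof.* Let $E$ be the relation on $Z\sqcup W$ whose classes are $(Z\cap O)\sqcup(W\cap\phi(O))$, for $O$ an orbit of $X$. The Borel matrix
$$\operatorname{vol}\big(\phi(z+[0,1)^d)\cap(w+[0,1)^d)\big)$$
has row and column sums 1. By mass transport, $\mu(Z)=\mu(W)$ for every $\sigma$-finite $E$-invariant measure $\mu$.

Cover $E$ by the graphs of countably many Borel involutions, and use them in turn to match points of $Z$ with points of $W$ greedily. This gives a Borel partial matching such that no class has unmatched points on both sides. Let $N_Z$ and $N_W$ be the unions of the classes with unmatched points in $Z$ and in $W$, respectively. Put $N=N_Z\sqcup N_W$.

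Suppose that $E|(Z\cap N)$ or $E|(W\cap N)$ has an invariant probability measure. Extend it to an invariant measure $\mu$ on $N$. On each of $N_Z$ and $N_W$, the two sides have equal finite measure, and so do their matched parts. The unmatched points are therefore null. They meet every class in $N$, so $\mu(N)=0$, a contradiction.

By (F3), both $Z\cap N$ and $W\cap N$ are in Borel bijection with $N$ within $E$, hence with each other. Outside $N$ use the matching. ∎

**Proposition 4.4.** *For every LOE $\phi:X\to Y$ there is an $\omega$-equivalence inducing the same bijection of orbits.*

*Proof.* By Proposition 3.1 we may assume that both flows have dyadic structures. Identify their lattices by Lemma 4.3. Lemma 4.1 gives strip models over two automorphisms with the same orbits, and Lemma 4.2 applies. ∎

We recover the theorem of [S3], which is needed below.

**Corollary 4.5.** *Any two non-tame $\mathbb R^d$-flows, $d\ge2$, are orbit equivalent by a map that is a $C^\infty$ diffeomorphism on each orbit.*

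*Proof.* By Proposition 3.1, Lemma 4.1 and a diffeomorphism $(0,1)\to\mathbb R$, each is equivalent in this sense to a flow $S_T\times\mathbb R^{d-1}$. Such flows have no invariant probability measure. Apply (F1) and Proposition 4.4. ∎

## 5. Symplectic equivalence

For $d=2$ the symplectic form is the volume form. In this section $d\ge4$ is even and $\omega$ is symplectic. For $\mathbb R^2$-flows, $\simeq$ refers to the area form.

Let $\mathcal C=\{0,1\}^{\mathbb N}$, with the trivial action. The ergodic invariant probability measures on $\mathcal C\times\Sigma_*^d$ are the Haar measures on the fibres $\{e\}\times\Sigma_*^d$. So each fibre of an invariant Borel subset is null or conull, and the ergodic measures of the subset correspond to its conull fibres.

Call a flow *cotangent* if it has a Borel map $p:X\to\mathbb R^{d/2}$ with
$$p(x+v)=p(x)+(v_2,v_4,\dots,v_d).$$
We use this term for $d=2$ as well. For a cotangent flow, $S=p^{-1}(0)$ is an $\mathbb R^{d/2}$-flow and $X=S\times\mathbb R^{d/2}$, with $\omega=\sum_j\mathrm ds_j\wedge \mathrm dp_j$. Cotangent flows have no invariant probability measure. Their products, finite disjoint unions and invariant Borel subsets are cotangent.

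The flow $\Sigma_*\times\mathbb R^{d-1}$ is cotangent. It is also non-tame: a Borel transversal would project to one for $\Sigma_*$, which has an invariant probability measure.

**Lemma 5.1.** *Every $\mathbb R^2$-flow $L$ is equivalent to an invariant Borel subset of $\mathcal C\times\Sigma_*^2$. If $\mathcal E(L)=\varnothing$, then $L$ is equivalent to a cotangent flow.*

*Proof.* By (F1) and Proposition 4.4, $L\sqcup(\mathcal C\times\Sigma_*^2)\simeq\mathcal C\times\Sigma_*^2$. If $\mathcal E(L)=\varnothing$, then likewise $L\sqcup(\Sigma_*\times\mathbb R)\simeq\Sigma_*\times\mathbb R$. ∎

### Rearranging blocks

Let $X$ have a dyadic structure $\theta$. A *scale* is a sequence of integers $0=n_0<n_1<\cdots$, which may depend on the point in a Borel and orbit-invariant way. Given a scale, call the $n_k$-cells *$k$-blocks*. The *children* of a $(k+1)$-block are the $k$-blocks it contains.

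Put $b_k=2^{n_{k+1}-n_k}$ and $I_k=\{0,\dots,b_k-1\}^d$. Then
$$\theta(x)=q(x)+\sum_k2^{n_k}i_k(x),\qquad q(x)\in[0,1)^d,\quad i_k(x)\in I_k,$$
where $i_k(x)$ is the position of the $k$-block of $x$ in its parent. Call $i\in I_k$ *interior* if none of its coordinates is $0$ or $b_k-1$.

A *relabelling* is a Borel choice, for every $k$ and every $(k+1)$-block, of a bijection from its children onto $I_k$. Write $i_k'(x)$ for the new label of the $k$-block of $x$. The relabelling is *proper* if, for every $x$, the label $i'_k(x)$ is interior for infinitely many $k$. In that case
$$\theta'(x)=q(x)+\sum_k2^{n_k}i_k'(x)$$
lies in $\Sigma_*^d$. The map $\theta'$ sends each $k$-block bijectively onto an $n_k$-cell of $\Sigma_*^d$. Hence it sends each orbit bijectively onto an orbit.

There is therefore a unique flow $X'=(X,\oplus)$ with the same orbits as $X$ for which $\theta'$ is equivariant. With the dyadic structure $\theta'$, it has the same lattice and the same blocks, as sets.

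**Lemma 5.2.** *For every proper relabelling, $X\simeq X'$.*

*Proof.* We attach to each $k$-block $P$ a compactly supported symplectomorphism $f_P$ of $Q_{n_k}$. It will belong to a finite set depending only on $n_0,\dots,n_k$. For $k=0$ take the identity.

Given the maps at level $k$, fix a compact cube $K_k\subset Q_{n_k}$, depending only on $n_0,\dots,n_k$, that contains:

- the supports of all the possible maps $f_P$;
- all points at distance at least $2^{-k-2}$ from the boundary;
- the cubes $K_{k-1}+2^{n_{k-1}}i$ for $i\in I_{k-1}$, if $k>0$.

In particular $f_P(K_k)=K_k$. For each permutation $\pi$ of $I_k$ fix a map $g_\pi$ from Lemma 2.2, with $K=K_k$ and $l=2^{n_k}$.

Let $\widehat P$ be a $(k+1)$-block, and let $\pi$ take the old labels of its children to the new ones. Define $f_{\widehat P}$ by first applying $f_P$ in the subcube occupied by each child $P$, and then applying $g_\pi$. If $P$ has old label $i$ and new label $i'$, then
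$$f_{\widehat P}(q+2^{n_k}i)=f_P(q)+2^{n_k}i'\qquad(q\in K_k).\tag{5.1}$$

Let $z_P$ and $z'_P$ be the corners of $P$ in $X$ and $X'$. By (5.1), the maps
$$z_P+q\mapsto z'_P\oplus f_P(q),\qquad q\in K_k,$$
are compatible. Along the blocks containing a given point, the interiors of their domains and of their ranges exhaust its orbit in $X$ and $X'$, respectively. Only countably many choices were made, so their union is Borel. It is an $\omega$-equivalence. ∎

### Small flows

Call a flow with a dyadic structure *small* if there are a scale and a Borel set of *marked* blocks such that:

- in each $(k+1)$-block, the proportion of marked children is at most $2^{-d(k+2)}$;
- every point lies in infinitely many marked blocks.

Two points of an orbit share all their sufficiently large blocks. So conditions such as "lying in infinitely many marked blocks" define invariant sets.

**Lemma 5.3.** *A small flow is equivalent to a cotangent flow.*

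*Proof.* Let $J_k$ consist of $\lfloor2^{-k-2}b_k\rfloor$ consecutive integers starting at $b_k/2$. Since $b_k$ is a power of 2, a $(k+1)$-block has at most $|J_k|^d$ marked children. Relabel so that marked children receive labels in $J_k^d$. These labels are interior, so the relabelling is proper and $X\simeq X'$.

Let $L$ be the set of pairs $(\mathbf n,s)$ such that $\mathbf n$ is a sequence $0=n_0<n_1<\cdots$, $s\in\Sigma_*^2$, and the $k$-th digit of $s$ in the scale $\mathbf n$ lies in $J_k^2$ for infinitely many $k$. Translation of $s$ makes $L$ an $\mathbb R^2$-flow. By Borel–Cantelli its fibre over each $\mathbf n$ is Haar null, so $\mathcal E(L)=\varnothing$.

By Lemma 5.1 and taking products, there is a symplectic equivalence $\psi$ from $L^{d/2}$ to a cotangent flow. The scale and the consecutive pairs of coordinates of $\theta'$ give an equivariant Borel map $\tau:X'\to L^{d/2}$. Define a new flow on $X'$ by
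$$x\boxplus v=x\oplus\big(\psi^{-1}(\psi\tau(x)+v)-\tau(x)\big).$$
The identity is an $\omega$-equivalence from $X'$ to this flow. The map $\psi\tau$ is equivariant for the new flow, which is therefore cotangent. ∎

**Lemma 5.4.** *An invariant Borel set $X\subseteq\mathcal C\times\Sigma_*^d$ with null fibres is a disjoint union of two small invariant Borel sets.*

*Proof.* Let $\lambda$ be Haar probability measure on $\mathbb Z_2^d$. A *cylinder of level $m$* is a coset of $2^m\mathbb Z_2^d$. The lattice $Z\subseteq\mathcal C\times\mathbb Z_2^d$ of $X$ has $\lambda$-null fibres $Z^e$.

For each $j\ge1$, we can cover $Z$ by countably many rectangles $D\times U$, with $D$ Borel and $U$ a cylinder, whose union has all fibres of measure less than $2^{-j}$. This is outer regularity with a Borel parameter. It holds because the Borel sets that can be approximated from outside by such unions, with uniformly small error on fibres, form a monotone class containing the finite unions of rectangles.

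Let $G_{j,m}(e)$ be the union of the cylinders $U$ of level at most $m$ for which $e\in D$ for some rectangle $D\times U$ of the $j$-th cover. Put
$$B_m(e)=\bigcup_j\big(G_{j,m}(e)\setminus G_{j,m-1}(e)\big).$$
This is a union of cylinders of level $m$, it depends on $e$ in a Borel way, and $\sum_m\lambda(B_m(e))\le1$. Since $G_{j,m}(e)=\varnothing$ when $dm\le j$, each point of $Z^e$ lies in infinitely many $B_m(e)$.

Suppress $e$ from the notation. Let $l_0=0$, and let $l_{j+1}>l_j$ be least such that
$$2^{dl_j}\sum_{m\ge l_{j+1}}\lambda(B_m)\le2^{-d(j+2)}.$$
Mark an $l_j$-cell if it contains a lattice point of $A_j=\bigcup_{l_{j+1}\le m<l_{j+2}}B_m$.

In any $l_{j+2}$-cell, the proportion of lattice points lying in $A_j$ is exactly $\lambda(A_j)$. The proportion of marked $l_j$-cells in it is thus at most $2^{dl_j}\lambda(A_j)\le2^{-d(j+2)}$.

Every point lies in a marked $l_j$-cell for infinitely many $j$. The set where this happens for infinitely many even $j$ is small for the scale $(l_0,l_2,l_4,\dots)$. Its complement is small for the scale $(0,l_1,l_3,\dots)$, using only the marks with $j$ odd. ∎

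### Splitting off a planar flow

**Lemma 5.5.** *Every flow is equivalent to the disjoint union of a cotangent flow and an invariant Borel subset of $\mathcal C\times\Sigma_*^d$.*

*Proof.* Assume that $X$ has a dyadic structure, and fix a Borel injection $\ell=(\ell_j)_{j\ge0}:Z\to\{0,1\}^{\mathbb N}$. We construct a constant scale and a relabelling by induction.

Suppose that $n_0,\dots,n_k$ and $i'_0,\dots,i'_{k-1}$ are defined. The *type* of a $k$-block $P$ is the function
$$\sum_{j<k}2^{n_j}i_j'(z)\longmapsto(\ell_0(z),\dots,\ell_{k-1}(z)),\qquad z\in P\cap Z .$$
There are at most $t_k=2^{k2^{dn_k}}$ types. Choose $n_{k+1}$ so large that
$$t_k/b_k^2+2d/b_k\le2^{-d(k+2)}.$$

A *column* is a subset of $I_k$ obtained by fixing the first two coordinates. In each $(k+1)$-block, fill as many columns as possible with children of a single type. Fewer than $b_k^{d-2}$ children of each type are left over, and we put them in the remaining columns. Doing this by a fixed rule defines $i_k'$. Mark the leftover children and the children whose new label is not interior. The proportion marked is at most $2^{-d(k+2)}$.

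The set $X_0$ of points lying in infinitely many marked blocks is small, so Lemma 5.3 applies to it. On $X_1=X\setminus X_0$ the relabelling is proper, so $X_1\simeq X_1'$.

*Claim.* For $z\in Z\cap X_1$ and each $j$, there is $k$ such that $\ell_j(z\oplus(0,w))$ depends only on the residue of $w\in\mathbb Z^{d-2}$ modulo $2^{n_k}$.

Let $P_m$ be the $m$-block of $z$. Choose $k>j$ such that $P_m$ is unmarked for all $m\ge k$. We prove the assertion for those $w$ with $z\oplus(0,w)\in P_m$, by induction on $m\ge k$. For $m=k$ these $w$ have distinct residues, so there is nothing to prove.

If $z\oplus(0,w)\in P_{m+1}$, then this point lies in a child in the same column as $P_m$. Since $P_m$ is unmarked, that child has the same type as $P_m$. Hence $\ell_j(z\oplus(0,w))=\ell_j(z\oplus(0,w'))$, where $w'\equiv w\bmod2^{n_m}$ and $z\oplus(0,w')\in P_m$. This completes the induction. The blocks $P_m$ exhaust the orbit, so the claim follows.

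Write $\theta'(z)=(\theta^{\mathrm I}(z),\theta^{\mathrm{II}}(z))\in\mathbb Z_2^2\times\mathbb Z_2^{d-2}$. By the claim, for each $u\in\mathbb Z^2$ there is a unique continuous map $\Lambda_z(u):\mathbb Z_2^{d-2}\to\{0,1\}^{\mathbb N}$ with
$$\Lambda_z(u)\big(\theta^{\mathrm{II}}(z)+w\big)=\ell(z\oplus(u,w))\qquad(w\in\mathbb Z^{d-2}).$$
By uniqueness, $\Lambda_{z\oplus(u_0,w_0)}(u)=\Lambda_z(u+u_0)$.

Let $\Omega=C(\mathbb Z_2^{d-2},\{0,1\}^{\mathbb N})^{\mathbb Z^2}\times\mathbb Z_2^2$, with the free $\mathbb Z^2$-action by shift and translation. Consider the map
$$z\mapsto\big((\Lambda_z,\theta^{\mathrm I}(z)),\ \theta^{\mathrm{II}}(z)\big)\in\Omega\times\mathbb Z_2^{d-2}.$$
It is equivariant for $\mathbb Z^2\times\mathbb Z^{d-2}$. It is Borel, since each value $\Lambda_z(u)(s)$ is a pointwise limit of Borel functions of $z$. It is injective, since $\ell(z)=\Lambda_z(0)(\theta^{\mathrm{II}}(z))$.

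Passing to suspensions embeds $X_1'$ as an invariant Borel subset of $L\times\Sigma_*^{d-2}$, where $L$ is the suspension $\mathbb R^2$-flow of $\Omega$. Apply Lemma 5.1 to $L$, and take the product with the identity of $\Sigma_*^{d-2}$. ∎

**Proposition 5.6.** *If $X,Y$ are non-tame and $|\mathcal E(X)|=|\mathcal E(Y)|$, then $X\simeq Y$.*

*Proof.* Suppose first that there are no invariant probability measures. The subsets of $\mathcal C\times\Sigma_*^d$ given by Lemma 5.5 then have null fibres. By Lemmas 5.4 and 5.3, we may assume that both flows are cotangent:
$$X=S\times\mathbb R^{d/2},\qquad Y=S'\times\mathbb R^{d/2}.$$
The flows $S,S'$ are non-tame and $d/2\ge2$. Corollary 4.5 gives an orbit equivalence $f:S\to S'$ that is a diffeomorphism on orbits. Its cotangent lift
$$(s,p)\mapsto\big(f(s),(Df(s)^{\mathsf T})^{-1}p\big)$$
is an $\omega$-equivalence.

In general, $X$ is LOE to $X\sqcup(\Sigma_*\times\mathbb R^{d-1})$ by (F1). So $X$ has a non-tame invariant Borel subset with no invariant probability measure. Apply Lemma 5.5 to its complement, and do the same for $Y$. We obtain
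$$X\simeq X_0\sqcup X_1,\qquad Y\simeq Y_0\sqcup Y_1,$$
where $X_0,Y_0$ are non-tame without invariant probability measures, and $X_1,Y_1\subseteq\mathcal C\times\Sigma_*^d$.

Let $D_X,D_Y\subseteq\mathcal C$ be the Borel sets over which $X_1,Y_1$ have conull fibres. Their cardinalities are $|\mathcal E(X)|$ and $|\mathcal E(Y)|$, so there is a Borel bijection $\gamma:D_X\to D_Y$. The map $(e,s)\mapsto(\gamma(e),s)$ is an isomorphism of flows from
$$\{(e,s)\in X_1: e\in D_X,\ (\gamma(e),s)\in Y_1\}$$
onto an invariant Borel subset of $Y_1$.

These two sets have conull fibres over $D_X$ and $D_Y$. Their complements in $X_0\sqcup X_1$ and $Y_0\sqcup Y_1$ therefore have no invariant probability measure. The complements are non-tame, since they contain $X_0$ and $Y_0$. They are equivalent by the first case. ∎

## 6. From smooth to analytic

Now $\omega$ is again either of the two forms. Let $G_t(y)=(4\pi t)^{-d/2}e^{-|y|^2/4t}$. Convolutions are taken along orbits. For a smooth function $f$ put $\|f\|_x=|f(x)|+|Df(x)|$.

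**Lemma 6.1.** *Let $f:X\to\mathbb R^N$ be smooth, and let $\varepsilon:X\to(0,\infty)$ be Borel and continuous on orbits. There is an analytic $g:X\to\mathbb R^N$ with $\|f-g\|_x<\varepsilon(x)$ for all $x$.*

*Proof.* For $n\ge1$, let $A_n(r)$ be the Borel set of $x$ such that, throughout $x+B(r)$, we have $\varepsilon\ge1/n$ and all derivatives of $f$ of orders $0,1,2$ are bounded by $n$. The sets $A_n=A_n(2^{-n})$ increase, and each compact subset of an orbit lies in one of them.

Convolve the indicator of $A_n(3\cdot2^{-n-2})$ with a mollifier supported in $B(2^{-n-3})$. The resulting function $\varphi_n$ has bounded derivatives of every order. It equals 1 near $A_n$ and vanishes near $X\setminus A_{n+1}$. For $n\le0$ put $A_n=\varnothing$ and $\varphi_n=0$. Then $\chi_n=\varphi_n-\varphi_{n-2}$ equals 1 near $A_n\setminus A_{n-1}$, and vanishes near $A_{n-2}$ and near $X\setminus A_{n+1}$.

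Put $M_n=\sup_x\|\chi_n\|_x$ and $\delta_n=2^{-n-2}/(1+M_{n+1})$. Define recursively
$$u_n=\chi_n\,(f-g_1-\dots-g_{n-1}),\qquad g_n=G_{t_n}*u_n .$$
Inductively, $u_n$ and its derivatives of order at most 2 are bounded on $X$. Each function $v\mapsto g_n(x+v)$ extends to an entire function on $\mathbb C^d$. Choose $t_n>0$ so small that:

- $\sup_x\|g_n-u_n\|_x\le\delta_n$;
- whenever $u_n$ vanishes on $x+B(3)$, this entire function is bounded by $2^{-n}$ on the unit ball of $\mathbb C^d$.

The second condition can be met because $|G_t(\zeta-y)|\le(4\pi t)^{-d/2}e^{-|y|^2/12t}$ for complex $|\zeta|\le1$ and real $|y|\ge3$.

For each $x$, the function $u_n$ vanishes on $x+B(3)$ for all large $n$. Hence $g=\sum g_n$ is analytic and can be differentiated termwise.

Let $x\in A_n\setminus A_{n-1}$. Near $x$ we have $f-g_1-\dots-g_n=u_n-g_n$ and $u_{n+1}=\chi_{n+1}(u_n-g_n)$. Each $u_m$ with $m\ge n+2$ vanishes near $x$. Therefore
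$$\|f-g\|_x\le(1+M_{n+1})\delta_n+\sum_{m>n}\delta_m\le2^{-n-1}<1/n\le\varepsilon(x).\qquad∎$$

For a bounded smooth function $b$ put
$$\mathsf Pb=G_1*b,\qquad \mathsf Kb=\int_0^1G_t*b\ \mathrm dt .$$
The function $\mathsf Pb$ is bounded and analytic. Since $\|\nabla G_t\|_{L^1}=O(t^{-1/2})$, the function $\mathsf Kb$ and its first derivatives are bounded. On each orbit, in the sense of distributions,
$$\Delta\mathsf Kb=\mathsf Pb-b.\tag{6.1}$$
By elliptic regularity, a distribution with smooth (analytic) Laplacian is smooth (analytic). So $\mathsf Kb$ is smooth, and it is analytic if $b$ is.

**Lemma 6.2.** *Let $\psi:X\to Y$ be an orbit equivalence that is a $C^\infty$ diffeomorphism on orbits, and let $\varepsilon$ be as in Lemma 6.1. There is a smooth $e:X\to\mathbb R^d$ with $\|e\|_x<\varepsilon(x)$ such that $\psi+e$ is an orbit equivalence and an analytic diffeomorphism on orbits.*

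*Proof.* Decrease $\varepsilon$ so that $\varepsilon\le1$ and $\varepsilon\,|(D\psi)^{-1}|\le\frac12$. Although $\psi$ takes values in affine spaces, $\Delta\psi$ is a well-defined smooth function $X\to\mathbb R^d$. By Lemma 6.1 write $\Delta\psi=a+b$, with $a$ analytic and $b$ bounded. By (6.1), $\Delta(\psi+\mathsf Kb)=a+\mathsf Pb$. So $\psi+\mathsf Kb$ is analytic.

Apply Lemma 6.1 again to find an analytic $c$ such that $e=\mathsf Kb-c$ satisfies $\|e\|_x<\varepsilon(x)$. On each orbit $O$, the map $\psi+e$ is an analytic local diffeomorphism into $\psi(O)$. It is proper, because $e$ is bounded. It is therefore a covering of the simply connected space $\psi(O)$, hence a diffeomorphism. ∎

**Proposition 6.3.** *For every $\omega$-equivalence $\psi$ there is an analytic $\omega$-equivalence inducing the same bijection of orbits.*

*Proof.* Apply Lemma 6.2 with $\varepsilon=\delta(1+|D\psi|)^{-\kappa}$, where $\delta>0$ is a small constant. Put $g=\psi+e$ and $\psi_t=\psi+te$. The form $\eta=g^*\omega-\omega$ is analytic. By the homotopy formula, $\eta=\mathrm d\beta$, where
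$$\beta=\int_0^1\omega(e,D\psi_t\,\cdot,\dots,D\psi_t\,\cdot)\,\mathrm dt .$$
By the choice of $\varepsilon$, both $\beta$ and $\eta$ are $O(\delta)$ uniformly on $X$.

We replace $\beta$ by a bounded analytic primitive. Let $\mathsf P$, $\mathsf K$ and $\Delta$ act on the coefficients of forms, so that $-\Delta=\mathrm d\mathrm d^*+\mathrm d^*\mathrm d$. Put
$$\beta'=\mathsf P\beta+\mathrm d^*\mathsf K\eta .$$
This form is bounded and analytic. Convolution commutes with $\mathrm d$, so $\mathrm d\mathsf P\beta=\mathsf P\eta$ and $\mathrm d\mathsf K\eta=0$. By (6.1),
$$\mathrm d\beta'=\mathsf P\eta-\Delta\mathsf K\eta=\eta .$$

Now apply Moser's argument to $\omega_t=\omega+t\eta$, $0\le t\le1$. For small $\delta$, the maps $v\mapsto\iota_v\omega_t$ have uniformly bounded inverses. So the equation $\iota_{\xi_t}\omega_t=-\beta'$ defines a bounded Borel vector field, analytic in $(t,x)$ on each orbit. Its flow $h_t$ exists for $0\le t\le1$ and consists of analytic diffeomorphisms of each orbit. Moreover
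$$\tfrac{\mathrm d}{\mathrm dt}h_t^*\omega_t=h_t^*(\eta-\mathrm d\beta')=0 .$$
Thus $(g\circ h_1)^*\omega=\omega$, and $g\circ h_1$ is the required map. ∎

## 7. Proofs of the main results

**Theorem B** follows from Propositions 4.4 and 6.3.

**Theorem A.** A map as in (3) is as in (2), and a map as in (2) is an LOE. So (3)⇒(2)⇒(1), by (F1). The implication (1)⇒(2) follows from (F1) and Theorem B. For $d=2$, conditions (2) and (3) coincide. For even $d\ge4$, the implication (1)⇒(3) follows from Propositions 5.6 and 6.3. ∎

**Corollary C.** By (F4), restrict both flows to invariant conull Borel sets on which the given measures are the only invariant probability measures. These flows are non-tame, so Theorem A applies. By (F1), the resulting map carries the first measure to the second. ∎

**Corollary D** follows from Corollary 4.5 and Lemma 6.2. ∎

## References

[B] T. Bartoszyński, *On covering of real line by null sets*, Pacific J. Math. 131 (1988).

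[BK] H. Becker and A. S. Kechris, *The Descriptive Set Theory of Polish Group Actions*, Cambridge University Press, 1996.

[BJ] C. M. Boykin and S. Jackson, *Borel boundedness and the lattice rounding property*, Contemp. Math. 425 (2007).

[DJK] R. Dougherty, S. Jackson and A. S. Kechris, *The structure of hyperfinite Borel equivalence relations*, Trans. Amer. Math. Soc. 341 (1994).

[F] J. Feldman, *Changing orbit equivalences of $\mathbb R^d$ actions, $d\ge2$, to be $C^\infty$ on orbits*, Internat. J. Math. 2 (1991).

[K] A. S. Kechris, *Countable sections for locally compact group actions*, Ergodic Theory Dynam. Systems 12 (1992).

[Mc] R. J. McCann, *A convexity principle for interacting gases*, Adv. Math. 128 (1997).

[MR] B. D. Miller and C. Rosendal, *Descriptive Kakutani equivalence*, J. Eur. Math. Soc. 12 (2010).

[Mo] J. Moser, *On the volume elements on a manifold*, Trans. Amer. Math. Soc. 120 (1965).

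[P] R. S. Palais, *Extending diffeomorphisms*, Proc. Amer. Math. Soc. 11 (1960).

[R] D. Rudolph, *Smooth orbit equivalence of ergodic $\mathbb R^d$ actions, $d\ge2$*, Trans. Amer. Math. Soc. 253 (1979), 291–302.

[S1] K. Slutsky, *Lebesgue orbit equivalence of multidimensional Borel flows*, Ergodic Theory Dynam. Systems 37 (2017); arXiv:1504.00958.

[S2] K. Slutsky, *On time change equivalence of Borel flows*, Fund. Math. 247 (2019); arXiv:1609.05588.

[S3] K. Slutsky, *Smooth orbit equivalence of multidimensional Borel flows*, Adv. Math. 381 (2021).

[S4] K. Slutsky, *Katok's special representation theorem for multidimensional Borel flows*, arXiv:2302.11088.

[Sm] S. Smale, *Diffeomorphisms of the 2-sphere*, Proc. Amer. Math. Soc. 10 (1959).

[V] V. S. Varadarajan, *Groups of automorphisms of Borel spaces*, Trans. Amer. Math. Soc. 109 (1963).

[W] H. Whitney, *Analytic extensions of differentiable functions defined in closed sets*, Trans. Amer. Math. Soc. 36 (1934).
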